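\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Set}{\mathsf{Set}}
\newcommand{\sig}{\mathsf{sig}}
\newcommand{\pred}{\mathsf{pred}}
\newcommand{\suc}{\mathsf{succ}}
\newcommand{\Powf}{\mathcal{P}_{\mathsf{f}}}
\newcommand{\proofof}[1]{\subsection*{Proof of #1}}

\title{Query-Optimal Coalgebraic Bisimilarity Minimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
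A coalgebra for an arbitrary set functor can be minimized by an algorithm that knows only the transition graph and otherwise calls the functor's action on maps as a black box. For $n$ states and $m$ edges, the best known bound on the number of calls is $\CO(m\log n+n)$, due to Jacobs and Wißmann.

We show that the optimal number of calls is $\Theta(m+n)$, for all $n$ and $m\le n^2$. Our algorithm is deterministic, uses the same interface, and makes at most $3m+n$ calls. If a call takes time $f$ and $m\ge n$, the run time drops from $\CO(fm\log n)$ to $\CO(fm+m\log n)$.

The matching lower bound holds for randomized algorithms, for functors whose action takes linear time, and already for deciding the equivalence of two given states. In particular, no black-box algorithm can reach the $\CO(m\log n)$ run time of the specialized algorithms.
\end{abstract}

\section{Introduction}

Merging the states of a system that behave alike is a basic task in automata theory and verification. What ``alike'' means depends on the type of the system, and algorithms that run in time $\CO(m\log n)$ on $n$ states and $m$ edges were found one type at a time, for instance for
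\begin{itemize}
\item deterministic automata~\cite{Hopcroft},
\item transition systems, without and with labels~\cite{PT,Valmari},
\item Markov chains~\cite{VF}.
\end{itemize}
All of these systems are coalgebras for a set functor $F$. One algorithm achieves this run time for many functors at once, provided that the functor is \emph{zippable} and comes with a procedure for incremental updates~\cite{WDMS}.

Jacobs and Wißmann~\cite{JW} dispensed with these conditions. Their algorithm needs only the predecessor lists and a procedure $\sig$ that computes the \emph{signature} of a state, that is, its successor structure with every state replaced by its current block number. It makes $\CO(m\log n+n)$ calls to $\sig$. A call typically takes time proportional to the maximum out-degree $k$, which gives run time $\CO(km\log n)$ for $m\ge n$. Sanada et al.~\cite{Sanada} later gave a fibrational account of the method, with comparable bounds.

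This leaves two questions. Firstly, must the logarithmic factor multiply the cost of the functor? Secondly, can a better generic algorithm avoid the factor $k$?

We show that the answer to both is no. We present an algorithm for the interface of~\cite{JW} that makes \textbf{at most $3m+n$ calls} to $\sig$ and spends $\CO((m+n)\log n)$ time on bookkeeping. Its calls are also well distributed: in an amortized sense, a state pays for a number of calls proportional to its own out-degree. We then prove that \textbf{every generic algorithm needs $\Omega(m+n)$ calls}, even if it is randomized and may ask for signatures under arbitrary partitions. So the number of calls is determined up to a constant factor at every density. The run time of our algorithm is optimal among generic algorithms whenever a call costs $\Omega(k+\log n)$.

\paragraph{Outline.}
\begin{description}
\item[Section~\ref{sec:nutshell}:] The ideas behind the two bounds.
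\item[Section~\ref{sec:formal}:] Definitions and basic facts on signatures.
\item[Section~\ref{sec:alg}:] The algorithm, its analysis, and its relation to earlier algorithms.
\item[Section~\ref{sec:lower}:] The lower bound.
\item[Section~\ref{sec:instances}:] The resulting run times for concrete system types.
\item[Section~\ref{sec:conclusion}:] Conclusions and open problems.
\end{description}
All proofs are given in Appendix~\ref{sec:proofs}.

\section{Query-Optimal Minimization in a Nutshell}\label{sec:nutshell}

\subsection{Where signatures are wasted}

The algorithm of~\cite{JW} recomputes the signature of a state whenever one of its successors has received a new block number. A state may be renumbered $\log n$ times, so each edge may cause $\log n$ calls. Many of these calls only discover that a block has a new name.

Consider a transition system in which a block $B=\{a,b,c,d\}$ is cut into $B_1=\{a,b\}$ and $B_2=\{c,d\}$, and suppose that the five states
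\[
x_1\mapsto\{a\},\qquad x_2\mapsto\{a,b\},\qquad x_3\mapsto\{c\},\qquad x_4\mapsto\{d\},\qquad x_5\mapsto\{b,c\}
\]
form a block $X$. Before the cut, all of them have signature $\{B\}$. For $x_1$ and $x_2$, the cut amounts to renaming $B$ to $B_1$, and equal signatures stay equal under renaming. The same holds for $x_3$ and $x_4$ with $B_2$. Only the \emph{mixed} state $x_5$ sees both halves. So it is enough to evaluate one state from each of the groups $\{x_1,x_2\}$, $\{x_3,x_4\}$ and $\{x_5\}$. Had $X$ been just $\{x_3,x_4\}$, no call would have been needed.

This reasoning uses only the functor laws. The functor is still needed to tell whether different groups really separate. With integer weights, for example, the states $x\mapsto a-b$ and $y\mapsto c-d$ fall into different groups, but both keep the signature $0$.

\subsection{The key: count cuts of edge sets}

Call the set of edges from a block $X$ to a block $B$ a \emph{cell}, and the set of edges from a single state to $B$ a \emph{bundle}. Cells and bundles both partition the $m$ edges, and both partitions only get finer. We evaluate a mixed state when one of its bundles is cut in two. We evaluate at most two further states of $X$, and only when a cell is cut in two. Now observe:

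\medskip
\centerline{\textbf{A partition of $m$ edges can be properly cut fewer than $m$ times.}}
\medskip

\noindent This gives $m+2m$ calls, on top of $n$ initial ones. Hopcroft's trick still contributes a logarithm, but only to the time for maintaining counters.

\subsection{Why fewer calls do not suffice}

Take $\Theta(r)$ states that all depend on each other, and hide among them a sequence $g_1,\dots,g_r$ such that $g_i$ leaves the initial block once $g_1,\dots,g_{i-1}$ have left. Trying candidates one by one costs $\Theta(r)$ calls for each $g_i$, hence one call per edge overall. An algorithm could hope to save calls by binary search, asking about partitions in which many states have left already. We design the functor so that a query is uninformative if more than $r$ states have left. Smaller queries rarely guess the continuation of the sequence, and $\Omega(r^2)$ calls become necessary.

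\section{Coalgebras and Signatures, Formally}\label{sec:formal}

Fix a functor $F\colon\Set\to\Set$, whose action on a map $e$ we write as $F[e]$.

\begin{definition}
An \emph{$F$-coalgebra} is a set $C$ with a map $c\colon C\to FC$. A map $e\colon C\to C'$ is a \emph{homomorphism} from $(C,c)$ to $(C',c')$ if $F[e]\circ c=c'\circ e$. We write $x\sim y$, and call $x$ and $y$ \emph{behaviourally equivalent}, if some homomorphism identifies them. A state $y$ is a \emph{successor} of $x$, and $x$ a \emph{predecessor} of $y$, if $c(x)$ lies outside the image of $F[i]$ for the inclusion $i\colon C\setminus\{y\}\to C$.
\end{definition}

From now on, the input coalgebra $(C,c)$ is finite and non-empty. For a labelling $q\colon C\to\N$, the \emph{signature} of $x$ is
\[
s_q(x):=F[q](c(x))\in F\N .
\]
We write $\ker q$ for the relation of having the same value under $q$, and we identify equivalence relations with partitions. Signatures depend only on the labels of successors:

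\begin{lemma}[\cite{JW}]\label{lem:local}
If $q$ and $q'$ agree on all successors of $x$, then $s_q(x)=s_{q'}(x)$.
\end{lemma}

The following standard facts underlie all signature-based algorithms.

\begin{lemma}\label{lem:basic}
Let $q,q'\colon C\to\N$.
\begin{enumerate}
\item[(a)] If $\ker q'\subseteq\ker q$, then $\ker s_{q'}\subseteq\ker s_q$.
\item[(b)] If ${\sim}\subseteq\ker q$, then ${\sim}\subseteq\ker s_q$.
\item[(c)] If $\ker q\subseteq\ker s_q$, then $\ker q\subseteq{\sim}$.
\end{enumerate}
\end{lemma}

\section{Partition Refinement with Linearly Many Signatures}\label{sec:alg}

\subsection{Representing the Input}

We adopt the interface of Jacobs and Wißmann unchanged.

\begin{definition}[\cite{JW}]\label{def:impl}
An \emph{implementation} of $(C,c)$, where $C=\{0,\dots,n-1\}$, consists of $n$, of a set $\pred(y)\subseteq C$ containing the predecessors of each state $y$, and of a procedure $\sig$ returning strings such that
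\[
\sig(x,q)=\sig(y,q)\iff s_q(x)=s_q(y)\qquad\text{for all $x,y\in C$ and $q\colon C\to\N$.}
\]
\end{definition}

The \emph{edges} are the pairs $(x,y)$ with $x\in\pred(y)$, and $m$ is their number. We put $\suc(x)=\{y\mid x\in\pred(y)\}$ and $k_x=|\suc(x)|$. Run times refer to a RAM with words of $\Theta(\log n)$ bits. Labellings are arrays passed by reference, and a call takes at least as long as writing its result.

Calls on different states may have very different costs. We therefore allow each state a known \emph{size} $d(x)\ge\max(1,k_x)$ that fits into a word, such as the length of the description of $c(x)$. By default, $d(x)=\max(1,k_x)$. The \emph{level} of $x$ is $\lambda(x)=\lceil\log_2 d(x)\rceil$, so there are $\CO(\log n)$ levels.

\subsection{Groups of States That Stay Together}

Suppose that a block $B$ of $\ker q$ is cut into non-empty parts $B_1$ and $B_2$. Let $q'$ arise from $q$ by giving the states of $B_2$ an unused label.

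\begin{definition}\label{def:groups}
For a non-empty set $X\subseteq C$, put
\[
H_i=\{x\in X\mid \suc(x)\cap B_i\neq\emptyset\}\quad(i=1,2),\qquad M=H_1\cap H_2 .
\]
The states in $M$ are \emph{mixed}. The \emph{groups} of $X$ are the singletons $\{x\}$ for $x\in M$, together with
\begin{itemize}
\item the set $X\setminus M$, if $H_1\cup H_2\neq X$;
\item the non-empty sets among $X\setminus H_1$ and $X\setminus H_2$, if $H_1\cup H_2=X$.
\end{itemize}
\end{definition}

The groups partition $X$, and each of the sets $X\setminus H_1$ and $X\setminus H_2$ is empty or lies within a single group. One signature per group tells us everything:

\begin{lemma}\label{lem:groups}
If $s_q$ is constant on $X$, then $s_{q'}$ is constant on every group of $X$.
\end{lemma}

\subsection{The Algorithm}

Like Paige and Tarjan~\cite{PT}, we maintain two partitions. The coarse one, $Q=\ker q$, is the one shown to the functor. The fine one, $P=\ker s_q$, is one step ahead. Each round of Algorithm~\ref{alg:main} moves one $P$-block out of its $Q$-block, and then brings $P$ up to date using Lemma~\ref{lem:groups}.

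\begin{algorithm}[t]
\caption{Partition refinement by groups}\label{alg:main}
\begin{algorithmic}[1]
\Procedure{Minimize}{$n,\sig,\pred$}
\State $q:=(x\mapsto 0)$ \Comment{$Q$ always denotes $\ker q$}
\State $P:=$ the partition of $C$ by the value of $\sig(x,q)$
\While{some $B\in Q$ contains at least two blocks of $P$}
  \State choose $B_2\in P$ with $B_2\subseteq B$ and $|B_2|\le|B|/2$, and put $B_1:=B\setminus B_2$
  \State give the states of $B_2$ the least label not yet used by $q$
  \State $\mathcal X:=$ the blocks of $P$ that have an edge into $B_2$
  \For{$X\in\mathcal X$}
    \If{$X$ has at least two groups with respect to $B_1,B_2$}
      \State in each group, call $\sig(x,q)$ for one state $x$ of least level
      \State replace $X$ in $P$ by the unions of groups with equal results
    \EndIf
  \EndFor
\EndWhile
\State \Return $q$
\EndProcedure
\end{algorithmic}
\end{algorithm}

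\begin{theorem}\label{thm:correct}
For every functor and every implementation of a finite coalgebra, Algorithm~\ref{alg:main} terminates with $\ker q={\sim}$.
\end{theorem}

\subsection{The Data Structures}\label{sec:data}

A \emph{bundle} is a non-empty set consisting of all edges from one state into one $Q$-block. A \emph{cell} is a non-empty set consisting of all edges from one $P$-block into one $Q$-block. We store the following data.
\begin{itemize}
\item Every state points to its $P$-block. A $P$-block holds its cardinality and a doubly linked list of its states, sorted by level.
\item A $Q$-block holds a list of its $P$-blocks. A worklist holds the $Q$-blocks that contain at least two.
\item Every edge points to its bundle, which counts its edges. Every state lists its bundles.
\item Every bundle points to its cell, which counts its bundles.
\end{itemize}
The bundle counters identify the mixed states. The counter of the cell from $X$ to $B$ equals $|H_1\cup H_2|$, and so it decides between the two cases of Definition~\ref{def:groups}. Hence the groups can be found without looking at $B_1$.

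\subsection{Complexity Analysis}

We first count the calls, then weigh them by their cost, and finally account for the remaining work. Counting cuts of bundles and cells gives our main upper bound.

\begin{theorem}\label{thm:calls}
Algorithm~\ref{alg:main} calls $\sig$ at most $3m+n$ times. More precisely, it makes at most $n+\beta+2\gamma$ calls, where $\beta\le m$ is the number of pairs of a state and a $\sim$-class joined by an edge, and $\gamma\le\beta$ is the number of ordered pairs of $\sim$-classes joined by an edge.
\end{theorem}

This count alone would allow all calls to fall on a few large states. The choice of representatives of least level prevents that.

\begin{theorem}\label{thm:weighted}
Suppose that $\sig(x,q)$ takes time at most $f(d(x))$, for a non-decreasing function $f$. Then Algorithm~\ref{alg:main} spends time at most $8\sum_{x\in C}d(x)\,f(2d(x))$ in $\sig$.
\end{theorem}

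Hopcroft's trick, applied once to $Q$ and once to $P$, bounds the bookkeeping.

\begin{proposition}\label{prop:overhead}
Outside of $\sig$, Algorithm~\ref{alg:main} takes time $\CO((m+n)\log n)$ plus time linear in the total length of the returned signatures. It needs $\CO(m+n)$ words of memory in addition to one signature per state of the block being split.
\end{proposition}

\begin{corollary}\label{cor:time}
If every call takes time at most $f$, then behavioural equivalence can be computed in time $\CO((f+\log n)(m+n))$. If $\sig(x,q)$ takes time $\CO(d(x))$, then it can be computed in time $\CO\bigl(\sum_x d(x)^2+(m+n)\log n\bigr)$.
\end{corollary}

\subsection{Comparison to Related Work}\label{sec:related}

\paragraph{Signature-based algorithms.}
Moore's algorithm~\cite{Moore} and its descendants~\cite{BO,KK,BDM} recompute every signature in every round, which can take $\Theta(n^2)$ calls. Jacobs and Wißmann~\cite{JW} let a single representative stand for all states of a block whose successors were not renumbered. That is the case $X\setminus H_2$ of Lemma~\ref{lem:groups}. We add the symmetric case $X\setminus H_1$, and we skip a block altogether when its cell is not cut. The bounds of Sanada et al.~\cite{Sanada} come from varying the weights in Hopcroft's trick, and they retain its logarithm.

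The logarithm in~\cite{JW} is not an artefact of the analysis. Consider deterministic two-letter automata with an initial partition. A refinement step is \emph{valid} if it separates two states only when, for some letter, their successors lie in different current blocks. Splitting a block \emph{costs} its size minus the size of its largest part. Groote, Martens and de Vink~\cite{GMV} give an infinite family in which every sequence of valid steps from the initial partition to bisimilarity costs $\Omega(n\log n)$. View these automata as coalgebras for $\N\times(-)^2$. The algorithm of~\cite{JW} first finds the initial partition and then takes valid steps. Each step keeps all states together that it does not pass to $\sig$, so it makes at least as many calls as it costs. It thus makes $\Omega(n\log n)$ calls on this family, where Algorithm~\ref{alg:main} makes at most $7n$.

\paragraph{Splitter-based algorithms.}
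The two partitions, the three-way distinction of states and the bundle counters go back to Paige and Tarjan~\cite{PT}. Partitions of the edge set are used in~\cite{Valmari,JGKW}. These algorithms, like their coalgebraic generalization~\cite{WDMS}, rely on knowledge of the functor to deduce how a block splits. We use the counters only to decide which questions to ask. Where the $\CO(m\log n)$ algorithms apply, they remain asymptotically at least as fast as ours. The counters also have a price: we need $\CO(m)$ words beyond the predecessor lists, which~\cite{JW} avoids.

\section{A Matching Lower Bound}\label{sec:lower}

A \emph{generic algorithm} receives $n$, $\pred$ and the sizes, and may call $\sig(x,q)$ for any state $x$ and any $q\colon C\to\N$. It may inspect the returned strings, compute without limit and toss coins. On every implementation of every finite coalgebra, it must answer correctly with probability at least $2/3$.

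\subsection{The Hard Instances}

Fix positive integers $r_1,\dots,r_h$. The states are $z,t_0,\dots,t_h$ and the elements of disjoint \emph{layers} $L_1,\dots,L_h$ with $|L_a|=34r_a$. Put $V_a=L_a\cup\{t_a\}$ and $V=\bigcup_a V_a$, and for $x\in V_a$ let
\[
A_x=L_a\cup\{t_{a-1},z\}.
\]
Each layer has a \emph{secret}. It consists of a bit $b_a$ and a sequence $g_a=(g_{a,1},\dots,g_{a,r_a})$ of distinct elements of $L_a$, whose underlying set we call $G_a$. For $x\in V_a$, define a monotone predicate $\varphi_x$ on subsets $S\subseteq A_x$. It holds iff at least one of the following is true:
\begin{enumerate}
\item $|S\cap L_a|>r_a$;
\item $x=g_{a,i}$ for some $i$, and $g_{a,1},\dots,g_{a,i-1}\in S$;
\item $x=t_a$ and $t_{a-1}\in S$;
\item $x=t_a$, $b_a=1$ and $G_a\subseteq S$.
\end{enumerate}
For a map $u\colon A_x\to Y$, put $\Delta u=\{y\in A_x\mid u(y)\ne u(z)\}$. Let $[x,u]$ denote the pair $(x,u)$ if $\varphi_x(\Delta u)$ holds, and a constant $\bot$ otherwise. Define
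\[
FY=\{\bot\}\cup\{[x,u]\mid x\in V,\ u\colon A_x\to Y\},\qquad
F[e](\bot)=\bot,\qquad F[e]([x,u])=[x,e\circ u].
\]
The coalgebra sends $x\in V$ to $[x,\iota_x]$, where $\iota_x\colon A_x\to C$ is the inclusion. It sends all other states to $\bot$. We may add further states of the latter kind as padding.

We let $\sig(x,q)$ return $s_q(x)$ verbatim. This is either $\bot$, or $x$ followed by the labels of $A_x$. It is computed in time $\Theta(|A_x|)$ by reading these labels and testing the four conditions. The sizes are the default ones.

\begin{lemma}\label{lem:hard}
The construction $F$ is a functor. The successors of $x\in V$ are exactly the elements of $A_x$, whatever the secrets are, and the other states have no successors. Moreover, $t_h\sim z$ iff $b_1=\dots=b_h=0$.
\end{lemma}

\subsection{Finding a Hidden Sequence}

To learn $b_a$, an algorithm has to present exactly the set $G_a$. The following game isolates this task. Let $|L|=34r$ and $t\notin L$. Draw a sequence $g_1,\dots,g_r$ of distinct elements of $L$ uniformly at random, and put $g_{r+1}=t$. A \emph{probe} is a pair $(x,S)$ with $x\in L\cup\{t\}$, $S\subseteq L$ and $|S|\le r$. It \emph{hits at $i$} if $x=g_i$ and $g_1,\dots,g_{i-1}\in S$. After each probe, the player is told whether it hit.

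\begin{lemma}\label{lem:game}
A deterministic player hits at $r+1$ within the first $r^2$ probes with probability at most $1/6$.
\end{lemma}

Hidden paths are a familiar device in lower bounds for Tarski fixed points~\cite{EPRY,BPR}. There, a query returns a whole vector and any fixed point is accepted, whereas we have single coordinates and the least fixed point. The proof of Lemma~\ref{lem:game} is an encoding argument in the style of Gennaro and Trevisan~\cite{GT}.

Any one layer could make $t_h$ differ from $z$, so an algorithm has to play the game in each of them.

\begin{lemma}\label{lem:layer}
Let all bits $b_a$ be $0$, and let the sequences $g_a$ be independent and uniform. For every $a$, a generic algorithm that decides whether $t_h\sim z$ makes, in expectation, at least $r_a^2/6$ calls on states of $V_a$.
\end{lemma}

\subsection{Optimality}

Taking layers of equal size gives our main lower bound.

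\begin{theorem}\label{thm:lower}
Let $36\le k<n$. For every generic algorithm that decides the equivalence of two given states, there is an implementation with $n$ states, out-degrees at most $k$ and $\sig$ running in time $\CO(k)$, on which the algorithm makes $\Omega(nk)$ calls in expectation and takes expected time $\Omega(nk^2)$.
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $n\ge2$ and $0\le m\le n^2$. The worst-case number of calls that a generic algorithm needs to compute behavioural equivalence on $n$ states and at most $m$ edges is $\Theta(m+n)$. This holds both for deterministic and for randomized algorithms.
\end{corollary}

The instances of Theorem~\ref{thm:lower} have $m=\Theta(nk)$ edges, so the time bound is $\Omega(km)$. This rules out a generic $\CO(m\log n)$ algorithm. Slowing $\sig$ down to any time $f\ge k$ gives $\Omega(fm)$, which matches the first bound of Corollary~\ref{cor:time} as soon as $f\ge\log n$. For layers of arbitrary sizes, Lemma~\ref{lem:layer} gives time $\Omega(\sum_a r_a^3)=\Omega(\sum_x d(x)^2)$, which matches the first term of the second bound.

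\section{Instances}\label{sec:instances}

Every implementation written for the algorithm of~\cite{JW} can be reused as it is. The table below takes the costs of $\sig$ stated there. It assumes $m\ge n$, and $k$ bounds the size of a successor structure. For monotone neighbourhood frames, this is the total size of the minimal neighbourhoods of a state. If signatures are normalized by comparison sorting, the cost of a call in the first row gains a factor $\log k$ for both algorithms.

\begin{center}
\begin{tabular}{@{}llll@{}}
\toprule
System type & One call & Run time in \cite{JW} & Algorithm~\ref{alg:main}\\
\midrule
Transition systems ($\Powf$) & $\CO(k)$ & $\CO(km\log n)$ & $\CO(km+m\log n)$\\
Monotone neighbourhood frames & $\CO(k^2)$ & $\CO(k^2m\log n)$ & $\CO(k^2m+m\log n)$\\
Any functor & $f$ & $\CO(fm\log n)$ & $\CO(fm+m\log n)$\\
\bottomrule
\end{tabular}
\end{center}

The bounds of the first row hold for every functor whose signatures take linear time, including composite functors, without intermediate states. For all of these functors we obtain the run time $\CO(m\log n)$ of the specialized algorithms whenever $k=\CO(\log n)$, and more generally whenever $\sum_x d(x)^2=\CO(m\log n)$. The bound of~\cite{JW} gives this only for bounded $k$.

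\section{Conclusions and Future Work}\label{sec:conclusion}

Minimizing a coalgebra through its signatures takes $\Theta(m+n)$ calls to the functor. The logarithmic factor of earlier generic algorithms can be confined to bookkeeping, while the factor for the cost of a call is inherent.

Three matters remain open. The constants in our two bounds are far apart. When calls cost $o(\log n)$, the bookkeeping term dominates and we do not know the optimal run time; removing that term would minimize two-letter automata in linear time, which partition refinement in the sense of~\cite{GMV} cannot do. Finally, our lower bound concerns black-box access, and says nothing about algorithms that read the description of a particular functor and coalgebra. We have also not implemented the algorithm, so whether the saved calls outweigh the counters in practice is still to be measured.

\appendix
\section{Omitted Proofs}\label{sec:proofs}

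\proofof{Lemma~\ref{lem:local}}
As $C$ is finite, we can change one label at a time. So assume that $q$ and $q'$ differ only at one state $y$, which is not a successor of $x$. Then $c(x)=F[i](v)$ for some $v$, where $i\colon C\setminus\{y\}\to C$ is the inclusion. Since $q\circ i=q'\circ i$, we get $s_q(x)=F[q\circ i](v)=F[q'\circ i](v)=s_{q'}(x)$. \qed

\proofof{Lemma~\ref{lem:basic}}
(a) We have $q=\rho\circ q'$ for some $\rho\colon\N\to\N$, and hence $s_q=F[\rho]\circ s_{q'}$.

(b) Let $e\colon(C,c)\to(C',c')$ be a homomorphism with $e(x)=e(y)$. Since $\ker e\subseteq{\sim}\subseteq\ker q$, we have $q=\rho\circ e$ for some $\rho\colon C'\to\N$. Then $s_q=F[\rho]\circ F[e]\circ c=F[\rho]\circ c'\circ e$, so $s_q(x)=s_q(y)$.

(c) By assumption, and since $F\N$ is non-empty, there is a map $c'\colon\N\to F\N$ with $c'\circ q=s_q$. This equation says that $q$ is a homomorphism from $(C,c)$ to $(\N,c')$. \qed

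\proofof{Lemma~\ref{lem:groups}}
Let $\sigma$ be the value of $s_q$ on $X$. Let $\rho\colon\N\to\N$ send the old label of $B$ to the new label of $B_2$, and fix all other numbers. We apply Lemma~\ref{lem:local} twice.
\begin{itemize}
\item If $x\in X\setminus H_2$, then $q'$ agrees with $q$ on $\suc(x)$. So $s_{q'}(x)=\sigma$.
\item If $x\in X\setminus H_1$, then $q'$ agrees with $\rho\circ q$ on $\suc(x)$. So $s_{q'}(x)=F[\rho](\sigma)$.
\end{itemize}
Thus $s_{q'}$ is constant on each of these two sets. If $H_1\cup H_2\ne X$, they intersect, so $s_{q'}$ is constant on their union $X\setminus M$. All other groups are singletons. \qed

\proofof{Theorem~\ref{thm:correct}}
We show that the following invariant holds whenever the loop condition is tested:
\[
{\sim}\ \subseteq\ P=\ker s_q\ \subseteq\ \ker q .
\]
Initially, $\ker q$ is the total relation, and ${\sim}\subseteq\ker s_q$ by Lemma~\ref{lem:basic}(b).

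Consider a round that turns $q,P$ into $q',P'$. The block $B_2$ exists, because the smaller of two $P$-blocks in $B$ qualifies. As $B_2$ is a block of $P$, we have
\[
{\sim}\subseteq P\subseteq\ker q'\subseteq\ker q .
\]
Lemma~\ref{lem:basic}(a) gives $\ker s_{q'}\subseteq P$. So $\ker s_{q'}$ arises by splitting each $X\in P$ according to $s_{q'}$. By Lemma~\ref{lem:groups}, its parts are unions of groups. A block $X\notin\mathcal X$ has $H_2=\emptyset$ and thus only one group. Blocks with one group are correctly left alone, and the others are split correctly by Definition~\ref{def:impl}. Hence $P'=\ker s_{q'}\subseteq P\subseteq\ker q'$. Finally, ${\sim}\subseteq P'$ by Lemma~\ref{lem:basic}(b).

Every round adds a block to $Q$, so there are fewer than $n$ rounds. At the end, $\ker q=P=\ker s_q$. Then $\ker q\subseteq{\sim}$ by Lemma~\ref{lem:basic}(c), and the converse inclusion is part of the invariant. \qed

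\proofof{Theorem~\ref{thm:calls}}
Call an iteration of the for-loop a \emph{step} if its block $X$ has at least two groups. Apart from the $n$ initial calls, all calls are made in steps, and a step makes at most $|M|+2$ of them.

The bundles partition the edges, and this partition only gets finer. Whenever a state is mixed, its bundle into $B$ is cut into two non-empty bundles. At the end there are $\beta$ bundles, so the sum of $|M|$ over all steps is at most $\beta$.

The cells likewise form a partition of the edges that only gets finer. In a step we have $H_2\ne\emptyset$, because $X\in\mathcal X$. We also have $H_1\neq\emptyset$, since otherwise $X$ would be its own only group. So relabelling $B_2$ has cut the cell from $X$ to $B$ into two non-empty cells. Different steps of one round concern different cells. At the end there are $\gamma$ cells, so there are at most $\gamma$ steps. \qed

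\proofof{Theorem~\ref{thm:weighted}}
Put $w(x)=f(2^{\lambda(x)})$. This depends only on the level of $x$, grows with it, and satisfies $f(d(x))\le w(x)\le f(2d(x))$. For the analysis, fix a total order $\prec$ on $C$ in which states of lower level come first. The \emph{leader} of a group is its $\prec$-least state, and the \emph{top} of a step is the $\prec$-greatest of its leaders. The state that is evaluated for a group has the same level as the leader. At most two groups are not mixed singletons, so a step with top $y$ costs at most
\[
\sum_{x\in M}w(x)+2w(y).
\]

We claim that a state $y$ is the top of at most $3d(y)$ steps. These steps lie in different rounds. In the last of them there are at least two leaders, so the block of $y$ contains a state $u\prec y$. Since $P$ only gets finer, $u$ shares a block with $y$ in all of these steps. Since $y$ is a leader in each of them, $u$ is never in the group of $y$.

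Let $U=\suc(u)\cup\suc(y)$. If $U$ missed $B_i$ in one of these steps, then $u$ and $y$ would both lie in $X\setminus H_i$, and thus in the same group. So $U$ meets both $B_1$ and $B_2$, and the number of $Q$-blocks meeting $U$ grows in each of these rounds. Their number is therefore at most
\[
|U|\le d(u)+d(y)\le 2^{\lambda(y)}+d(y)\le 3d(y),
\]
as claimed.

A state $x$ is mixed in at most $k_x\le d(x)$ rounds, because it gains a bundle each time. Including the initial calls, the total cost is at most
\[
\sum_x\bigl(1+d(x)+6d(x)\bigr)\,w(x)\le 8\sum_x d(x)\,f(2d(x)).\tag*{\qed}
\]

\proofof{Proposition~\ref{prop:overhead}}
\textbf{Comparing signatures.} Strings can be partitioned by equality in time linear in their number and total length~\cite{CP}. To do so, cut each word into $\CO(1)$ digits below $n$, and set aside the strings that have ended. Distribute the others by their next digit over a table of $n$ buckets, which is allocated once. Empty the buckets that were used, and recurse on their contents.

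Apart from this comparison, the data of Section~\ref{sec:data} is initialized in time $\CO(m+n)$, using counting sort for the levels. A round then has four phases. Let $\ell$ be the number of edges into $B_2$.

\textbf{1.\ Cutting $B$.} Take $B$ from the worklist, and let $B_2$ be the smaller of its first two $P$-blocks. Move it to a new $Q$-block, relabel its states, and return $B_1$ to the worklist if it still contains two $P$-blocks. This takes time $\CO(|B_2|)$.

\textbf{2.\ Cutting bundles and cells.} This phase is completed before any $P$-block is split. Scan the edges into $B_2$ and count them per source $x$. The state $x$ is mixed iff this count is smaller than the counter of its bundle into $B$. Collecting the sources by $P$-block yields $\mathcal X$, and for each $X\in\mathcal X$ the lists $H_2$ and $M$. The cell from $X$ to $B$ is reached through any of these bundles, and we read $|H_1\cup H_2|$ from its counter.

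Create the cell from $X$ to $B_2$ with counter $|H_2|$. The old cell now stands for $B_1$; decrease its counter by $|H_2\setminus M|$, and free it if the counter reaches zero. For $x\in H_2\setminus M$, let the old bundle point to the new cell. For $x\in M$, create a new bundle in the new cell, and move the edges into $B_2$ to it in a second scan. The phase takes time $\CO(\ell)$.

\textbf{3.\ Forming groups.} Let $R=X\setminus M$ if $H_1\cup H_2\ne X$, and $R=X\setminus H_2$ otherwise. Then $R$ is empty or a group, and $X\setminus R\subseteq H_2$. All other groups can be listed, and their states of least level found, in time $\CO(|H_2|)$. We do not list $R$, but we know its cardinality. Its state of least level is found by skipping at most $|H_2|$ entries of the sorted list of $X$. Summed over $\mathcal X$, this phase takes time $\CO(\ell)$.

\textbf{4.\ Splitting $X$.} After the signatures have been compared, we know the cardinalities of the parts of $X$. One largest part keeps the record of $X$, and we call the other parts \emph{new}. The new parts can be listed in time $\CO(|H_2|)$. This is clear unless $R$ is non-empty and lies in a new part. In that case the largest part lies within $H_2$, so $|R|\le|H_2|$ and $|X|\le2|H_2|$, and we can scan all of $X$.

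For each new part $X'$, unlink its states from $X$, sort them by level using counting sort, and redirect them to a new record. Add this record to the enclosing $Q$-block, and update the worklist. Then move each bundle of each state of $X'$ from its cell to a twin of that cell. The twin is created at the first visit and is afterwards found through a temporary pointer in the old cell. Cells that become empty are freed. The time for $X'$ is $\CO\bigl(\log n+\sum_{x\in X'}(1+k_x)\bigr)$.

\textbf{Total.} Whenever a state lies in $B_2$, its $Q$-block shrinks by at least half. So the sum of $|B_2|+\ell$ over all rounds is at most $(n+m)\log_2 n$. Whenever a state lies in a new part, its $P$-block shrinks by at least half, and fewer than $n$ new parts are ever created. So the work on new parts is $\CO((m+n)\log n)$ as well. At any time there are $\CO(m+n)$ records, and signatures are discarded once their block has been split. \qed

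\proofof{Corollary~\ref{cor:time}}
The length of a signature is bounded by the time of the call that returns it. The two claims thus follow from Theorem~\ref{thm:correct} and Proposition~\ref{prop:overhead}, together with Theorem~\ref{thm:calls} and Theorem~\ref{thm:weighted}, respectively. \qed

\proofof{Lemma~\ref{lem:hard}}
We have $\Delta(e\circ u)\subseteq\Delta u$, and $\varphi_x$ is monotone. So $[x,u]=\bot$ implies $[x,e\circ u]=\bot$, which shows that $F[e]$ is well defined. The functor laws are then immediate.

For $x\in V_a$, the set $\Delta\iota_x$ contains $L_a$, so $c(x)=(x,\iota_x)\ne\bot$ by condition~1. The image of $F(C\setminus\{y\})$ in $FC$ consists of $\bot$ and those pairs $(x',u)\in FC$ in which $u$ avoids $y$. This gives the claim on successors.

Suppose that all bits are $0$, and put $G=\bigcup_a G_a$. Let $q$ give distinct positive labels to the states of $G$, and the label $0$ to all others. For $x\in V_a\setminus G$ we have $\Delta(q\circ\iota_x)=G_a$, and none of the four conditions holds. So $s_q$ has the constant value $\bot$ outside $G$, and hence $\ker q\subseteq\ker s_q$. Lemma~\ref{lem:basic}(c) gives $t_h\sim z$.

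Now suppose that $b_a=1$. Let $e\colon(C,c)\to(C',c')$ be any homomorphism, and put $W=\{y\mid e(y)\ne e(z)\}$. If $x\in V$ and $\varphi_x(W\cap A_x)$ holds, then
\[
c'(e(x))=[x,e\circ\iota_x]\ne\bot=c'(e(z)),
\]
and so $x\in W$. By condition~2, the states $g_{a,1},\dots,g_{a,r_a}$ lie in $W$, one after the other. Then $t_a\in W$ by condition~4, and $t_{a+1},\dots,t_h\in W$ by condition~3. So no homomorphism identifies $t_h$ and $z$. \qed

\proofof{Lemma~\ref{lem:game}}
Fix an order on $L$. Consider a sequence $g$ on which the player succeeds, and the play up to the first hit at $r+1$. Call a probe a \emph{record} if it hits at a larger index than all earlier hits. Let the records occur at times $\tau_1<\dots<\tau_j\le r^2$ and hit at the indices $i_1<\dots<i_j=r+1$. Put $i_0=0$. For $i_{l-1}<i<i_l$, the element $g_i$ lies in the set $S$ of the $l$-th record, and so it has a rank in $\{1,\dots,r\}$ within that set.

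The times, the indices and these $r+1-j$ ranks determine $g$. To see this, replay the strategy, and suppose that after the $(l-1)$-th record we know $g_1,\dots,g_{i_{l-1}}$. A probe before time $\tau_l$ can only hit at an index up to $i_{l-1}$, so we can compute its answer. The probe $(x,S)$ at time $\tau_l$ hits. It reveals $g_{i_l}=x$, and the ranks reveal the $g_i$ with $i_{l-1}<i<i_l$.

Using $\binom{r^2}{j}\le r^j\cdot r^j/j!\le r^j\mathrm e^r$, we see that the player succeeds on at most
\[
\sum_{j=1}^{r+1}\binom{r^2}{j}\binom{r}{j-1}r^{r+1-j}
\ \le\ \mathrm e^r\,r^{r+1}\sum_{j=1}^{r+1}\binom{r}{j-1}
\ =\ r\,(2\mathrm e r)^r
\]
sequences. There are at least $(33r)^r$ sequences in all, and $12\mathrm e<33$. So the probability of success is at most $r\,6^{-r}\le1/6$. \qed

\proofof{Lemma~\ref{lem:layer}}
Consider a call $\sig(x,q)$ with $x\in V_a$, and put $S=\Delta(q\circ\iota_x)$. The result is determined by $x$, $q$ and the truth value of $\varphi_x(S)$. Say that the call is \emph{decisive} if $x=t_a$ and $S\cap L_a=G_a$.

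Fix all sequences. Changing $b_a$ from $0$ to $1$ affects only the results of decisive calls, because condition~1 masks condition~4 when $S\cap L_a$ is a proper superset of $G_a$. With the same coins, the two runs therefore coincide unless the run for $b_a=0$ makes a decisive call. By Lemma~\ref{lem:hard}, the two correct answers differ. So for $b_a=0$, a decisive call occurs with probability at least $2/3-1/3=1/3$.

Now fix instead the coins and all sequences other than $g_a$, with all bits $0$. Calls on states outside $V_a$ have results that do not depend on $g_a$. The same holds for calls with $x=t_a$, and for calls with $|S\cap L_a|>r_a$. For the remaining calls, $\varphi_x(S)$ holds iff the probe $(x,S\cap L_a)$ hits. The algorithm thus defines a deterministic player, who makes the probe $(x,S\cap L_a)$ for each call with $x\in V_a$ and $|S\cap L_a|\le r_a$. A decisive call yields a hit at $r_a+1$. By Lemma~\ref{lem:game}, the first $r_a^2$ calls on $V_a$ include a decisive one with probability at most $1/6$.

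Averaging both estimates over what was fixed, we find that with probability at least $1/3-1/6=1/6$ there are more than $r_a^2$ calls on $V_a$. \qed

\proofof{Theorem~\ref{thm:lower}}
Let $r=\lfloor(k-2)/34\rfloor$. Since $k\ge36$, we have $r\ge1$ and $r\ge(k-2)/68\ge k/72$. Take $h=\lfloor(n-2)/(34r+1)\rfloor$ layers with $r_a=r$, and pad to $n$ states. As $n-2\ge k-1\ge34r+1$, we have $h\ge1$ and $h\ge(n-2)/(70r)$. The states of $V$ have out-degree $34r+2$, which lies between $k/2$ and $k$.

By Lemma~\ref{lem:layer} and linearity of expectation, some choice of sequences makes the expected number of calls on $V$ at least
\[
\frac{hr^2}{6}\ \ge\ \frac{(n-2)\,r}{420}\ \ge\ \frac{(n-2)\,k}{30240}.
\]
Each of these calls takes time $\Theta(k)$. \qed

\proofof{Corollary~\ref{cor:tight}}
The upper bound is Theorem~\ref{thm:calls}.

If $m\ge37n$, then $n\ge37$, and we put $k=\min(\lfloor m/n\rfloor,n-1)$. Then $36\le k<n$ and $m/2\le nk\le m$, so Theorem~\ref{thm:lower} gives the lower bound.

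If $m<37n$, take the constant functor with value $\{0,1\}$, no edges, and $\sig(x,q)=c(x)$. Let $c$ be constantly $0$. Changing $c(x)$ to $1$ for one state $x$ changes $\sim$, and it affects only the calls on $x$. So each state is evaluated with probability at least $1/3$, and the expected number of calls is at least $n/3=\Omega(m+n)$. \qed

\end{document}
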